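\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Maximizing Online Weighted Throughput with Commitment\\ for Arbitrarily Small Slack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study preemptive online scheduling with commitment on $m$ identical machines for jobs with arbitrary weights. A job with release date $r$ and processing time $p$ has a deadline $d\geq r+(1+\eps)p$. It must be accepted or rejected by time $d-(1+\delta)p$, where $0\leq\delta<\eps\leq 1$, and every accepted job must be completed. The objective is the total accepted weight. All previous competitive algorithms require special weights or a slack $\eps>3$, and for $\eps<1$ no deterministic algorithm on a single machine is competitive.

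We show that large slack is not necessary, and that the problem is governed by the quantity
\[
\Lambda=\ln\frac{1+\eps}{\eps}\Big/\ln\frac{1+\eps}{1+\delta}=\Theta\left(\frac{\ln(2/\eps)}{\eps-\delta}\right).
\]
Our first main result is that the optimal randomized competitive ratio is $\Theta(\Lambda)$ for every number of machines. The algorithm uses no migration and is truthful in expectation with respect to all four job parameters. The same ratio is achievable on unrelated machines.

Our second main result is a sharp threshold for deterministic algorithms. Their competitive ratio is unbounded for $m<\Lambda$. For every fixed $\zeta>0$ and sufficiently small $\eps$, it is $\Theta(\Lambda)$ for all $m\geq(1+\zeta)\Lambda$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A provider operates $m$ identical machines and receives jobs over time. Job $j$ comes with a release date $r_j$, a processing time $p_j$, a deadline $d_j$, and a weight $w_j$. The provider may preempt jobs and wants to maximize the total weight of the jobs that meet their deadlines. A customer needs a binding answer while there is still time to run the job elsewhere. The provider must therefore \emph{commit}: it announces early whether it accepts a job, and it may never drop an accepted job. As is usual for this problem, every job has some \emph{slack} $\eps>0$, that is, $d_j-r_j\geq(1+\eps)p_j$.

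Schwiegelshohn and Schwiegelshohn~\cite{SS19} treat the case $w_j=p_j$. There the answer can be given upon submission, and the competitive ratio approaches $(1+\eps)\ln\frac{1+\eps}{\eps}$ on many machines. For general weights, immediate answers exclude every performance guarantee~\cite{LMNY13}. The established relaxation allows the provider to wait until time $d_j-(1+\delta)p_j$ for some $\delta<\eps$~\cite{AKLMNY15,CEMSS20}. Azar et al.~\cite{AKLMNY15} obtained a bounded competitive ratio in this model for $\eps>3$ and left open whether such a large slack is needed. Chen et al.~\cite{CEMSS20} proved that it is needed for deterministic algorithms on a single machine, where $\eps<1$ admits no bounded ratio. Later work on throughput with commitment has accordingly concentrated on unit weights~\cite{EMS23}.

We show that this obstacle disappears with randomization or with enough machines, and we determine what commitment costs. We consider the small slack values $\eps\leq 1$. An instance with a larger slack also satisfies the slack condition for $\eps=1$. An algorithm has \emph{competitive ratio} $\rho$ if on every instance the optimal offline weight is at most $\rho$ times the (expected) weight accepted by the algorithm. The instance does not depend on the random choices of the algorithm.

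\subsection{Our Contribution}

All our bounds are expressed through
\begin{equation}
\label{eq:Lambda}
\Lambda:=\frac{\ln\frac{1+\eps}{\eps}}{\ln\frac{1+\eps}{1+\delta}},\qquad 0\leq\delta<\eps\leq 1 .
\end{equation}
For $\delta=0$, which corresponds to committing when a job is started, we have $\Lambda\sim\frac1\eps\ln\frac1\eps$ as $\eps\to0$.
\begin{itemize}
\item For every $m\geq1$, we give a randomized algorithm without migration that has competitive ratio
\[
O(\Lambda)=O\left(\frac{\ln(2/\eps)}{\eps-\delta}\right)
\]
(Theorem~\ref{thm:rand}). It keeps its commitments for every outcome of its random choice. To our knowledge, no bounded ratio was known for general weights and any $\eps\leq 3$.
\item For $m\geq C\Lambda$ with an absolute constant $C$, a deterministic algorithm without migration has ratio $O(\Lambda)$ as well (Theorem~\ref{thm:det}).
\item With suitable prices, both algorithms are truthful with respect to release date, deadline, processing time, and weight. The randomized one is truthful in expectation (Theorem~\ref{thm:truthful}). The fully truthful committed mechanism of Azar et al.~\cite{AKLMNY15} needs $\eps>11$ on one machine and $\eps>138$ on several machines.
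\item For every $m$, no randomized algorithm has a ratio below $\Lambda$, even with migration. For $m<\Lambda$, no deterministic algorithm has a bounded ratio (Theorem~\ref{thm:lower}).
\item The randomized ratio $O(\Lambda)$ extends to unrelated machines (Theorem~\ref{thm:unrelated}).
\item The bound $\Lambda$ on the number of machines is asymptotically exact. For every $\zeta\in(0,1]$ and sufficiently small $\eps$, a deterministic algorithm with migration has ratio $O(\Lambda/\zeta)$ whenever
\[
m\geq(1+\zeta)\,\Lambda
\]
(Theorem~\ref{thm:threshold}).
\end{itemize}
Hence the deterministic ratio drops from infinity to $\Theta(\Lambda)$ at about $\Lambda$ machines, and further machines improve it by at most a constant factor.

Our algorithms use the waiting time of a job as a test. A job is selected only if it obtains an $\Omega(\eps-\delta)$ fraction of its processing time on a simulated resource. The selected jobs carry a constant fraction of the optimal weight, but they may overload the real machines, and arbitrarily many of them may overlap at a single instant. The test ensures, however, that the length of time with a large overlap decays exponentially in the size of the overlap. Once this length falls below the remaining slack, the jobs can be completed. This happens at an overlap of about $\Lambda$. We use this fact to split the selected jobs online into $O(\Lambda)$ feasible schedules.

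\subsection{Related Work}

Without slack, no randomized algorithm has a constant ratio for general weights, even without commitment~\cite{CaI98}. With slack and without commitment, Lucier et al.~\cite{LMNY13} obtained the ratio $O(1/\eps^2)$. Eberle~\cite{Ebe24} improved it to $O(1/\eps)$, also on unrelated machines, which is optimal for deterministic algorithms on one machine~\cite{CEMSS20}. Lucier et al.\ also proposed a committed heuristic without a performance guarantee.

For $w_j=p_j$ and commitment upon submission, a greedy algorithm has ratio $\frac{1+\eps}{\eps}$~\cite{DaP01}. Schwiegelshohn and Schwiegelshohn~\cite{SS19} gave almost tight deterministic bounds on $m$ machines with and without preemption. The non-preemptive case was studied further by Jamalabadi et al.~\cite{JSS20}. For unit weights, Chen et al.~\cite{CEMSS20} gave the first algorithms with delayed commitment, and Eberle et al.~\cite{EMS23} obtained the ratio $O(1/(\eps-\delta))$. Thus $O(1/\eps)$ is achievable with weights alone and, for $\delta=0$, with commitment alone. Our lower bound shows that it is not achievable with both, even with randomization.

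The closest work is that of Azar et al.~\cite{AKLMNY15}, who call an algorithm in our model $(1+\delta)$-responsive. We take two ideas from them. The first is to commit to a job after it has passed a simulation. The second is to obtain truthfulness from density classes in which lower classes cannot influence higher ones. Azar et al.\ enlarge the simulated jobs so that all successful jobs fit on the real machines, and this requires a large slack. We shrink the simulated jobs and control the resulting overload. Our lower bound extends the impossibility results of~\cite{AKLMNY15,CEMSS20} to randomized algorithms and several machines. For $m=1$, our condition $m<\Lambda$ is exactly the condition $\eps<1+\delta$ of Chen et al.

Some further ingredients have known origins. Lemma~\ref{lem:overlap} is a one-sided inequality of John--Nirenberg type~\cite{JoN61} for sparse families of intervals (see~\cite{LeN19}), and its moment computation is that of Khas'minskii's lemma~\cite{Kha59}. Bounds that are logarithmic in the relative slack also occur in online machine minimization~\cite{IMPS17}. In that setting, Chen et al.~\cite{CMS16} compare machines by the smallest assigned job that covers a new job, and we do the same. Choosing one of several simulated schedules at random is a standard step, which is also used in~\cite{SS19}.

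\section{Notations and Basic Properties}
\label{sec:notations}

An instance is a finite set of jobs with $p_j,w_j>0$ and $d_j-r_j\geq(1+\eps)p_j$. Every job has a fixed identifier, and its parameters become known at time $r_j$. The algorithm knows $m$, $\eps$, and $\delta$. It must irrevocably accept or reject job $j$ within the \emph{decision interval}
\[
D_j:=[r_j,\;d_j-(1+\delta)p_j].
\]
It may process only accepted jobs, and it must complete each of them by its deadline. Preemption is free, and a job runs on at most one machine at a time. For $\delta=0$, this is the model of commitment upon admission of~\cite{CEMSS20}. We write $w(A)$ for the total weight of a job set $A$ and $\OPT$ for the maximum weight that an offline schedule with migration can complete. The Lebesgue measure of a set $E$ of times is $|E|$.

Let $\gamma:=\eps-\delta$ and $\eta:=\gamma/(1+\eps)$. The slack condition gives
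\begin{equation}
\label{eq:D}
|D_j|\;\geq\;\eta\,(d_j-r_j)\;\geq\;\gamma p_j .
\end{equation}
Since $\gamma/2\leq\ln\frac{1+\eps}{1+\delta}\leq\gamma$, we have
\begin{equation}
\label{eq:Lambda_bounds}
\frac1\gamma\ln\frac{1+\eps}{\eps}\;\leq\;\Lambda\;\leq\;\frac2\gamma\ln\frac{1+\eps}{\eps}.
\end{equation}
An algorithm may always work with a larger value $\delta<\eps$ than the prescribed one, as this only makes its decisions earlier.

We need the following standard covering property.

\begin{lemma}
\label{lem:cover}
If every interval $I$ of a finite family satisfies $|I\cap E|\geq\alpha|I|$ with $\alpha>0$, then the union of the family has measure at most $2|E|/\alpha$.
\end{lemma}

\begin{proof}
Take a minimal subfamily with the same union. No point lies in three of its intervals, since one of three intervals with a common point is covered by the other two. Summing over the subfamily gives $\sum|I|\leq\sum|I\cap E|/\alpha\leq2|E|/\alpha$.
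\end{proof}

A \emph{selection} is a job set $A$ together with a time $a_j\in D_j$ for each $j\in A$. We will run a selected job only in its \emph{window}
\[
W_j:=[a_j,\;a_j+(1+\delta)p_j)\subseteq[r_j,d_j).
\]
For $p>0$, let $N_p(t)$ be the number of jobs $k\in A$ with $p_k\leq p$ and $t\in W_k$. The next definition says that every selected job has used a share of a common resource shortly before its window.

\begin{definition}
A selection is \emph{$K$-sparse} if there are measurable functions $g_j\geq 0$, $j\in A$, such that
\begin{enumerate}
\item[(a)] $g_j$ vanishes outside of $[a_j-\gamma p_j,\,a_j)$,
\item[(b)] $\int g_j(s)\,ds\geq(1+\eps)p_j/K$, and
\item[(c)] $\sum_{j\in A}g_j(s)\leq1$ for all $s$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:overlap}
For a $K$-sparse selection, every selected job $j$, and every integer $h\geq1$,
\[
\bigl|\{t\in W_j: N_{p_j}(t)\geq hK\}\bigr|\;\leq\;4p_j\cdot\frac{h!}{h^h}.
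\]
\end{lemma}

\begin{proof}
Let $A'$ contain the jobs $k\in A$ with $p_k\leq p_j$ and $W_k\cap W_j\neq\emptyset$. Put $L_k:=(1+\eps)p_k=\gamma p_k+|W_k|$. By~(a),
\begin{equation}
\label{eq:reach}
g_k(s)>0\ \text{ and }\ t\in W_k\quad\Longrightarrow\quad 0<t-s<L_k .
\end{equation}
In particular, all functions $g_k$ with $k\in A'$ vanish outside of a common interval $I$ of length $|W_j|+L_j\leq4p_j$. We define
\[
\varphi(s,t):=\sum_{k\in A'}\frac{g_k(s)}{L_k}\cdot\mathbf 1[\,0<t-s<L_k\,],
\qquad
\Psi(t):=\int\varphi(s,t)\,ds .
\]
By Eq.~(\ref{eq:reach}) and~(b), each job $k\in A'$ with $t\in W_k$ contributes at least $1/K$ to $\Psi(t)$. Hence $\Psi(t)\geq N_{p_j}(t)/K$ for $t\in W_j$.

For fixed $s$, the function $\varphi(s,t)$ is zero for $t\leq s$ and non-increasing for $t>s$. Ordering the variables of integration therefore yields
\begin{align*}
\Psi(t)^h&=h!\int_{s_1<\dots<s_h<t}\ \prod_{i=1}^h\varphi(s_i,t)\;ds_1\cdots ds_h\\
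&\leq h!\int\varphi(s_1,s_2)\,\varphi(s_2,s_3)\cdots\varphi(s_h,t)\;ds_1\cdots ds_h .
\end{align*}
By~(c), the integral $\int\varphi(s,t)\,dt$ is at most $1$ for $s\in I$, and it is $0$ for $s\notin I$. We integrate over $t,s_h,\dots,s_1$ in this order and obtain $\int\Psi(t)^h\,dt\leq h!\,|I|$. Thus the set of times with $\Psi(t)\geq h$ has measure at most $4p_j\,h!/h^h$.
\end{proof}

Consecutive terms of the sequence $h!/h^h$ have the ratio $(h/(h+1))^h\leq1/2$. Together with Stirling's bound, this gives
\begin{equation}
\label{eq:stirling}
\frac{h!}{h^h}\leq2^{1-h}\qquad\text{and}\qquad\frac{h!}{h^h}\leq e\sqrt h\,e^{-h}.
\end{equation}

\section{Online Scheduling without Migration}
\label{sec:nomigration}

Our approach consists of two algorithms. The first one produces a sparse selection of large weight. The second one distributes a sparse selection over a set of machines. For the upper bounds of this section, we replace $\delta$ by $\max\{\delta,\eps/2\}$. This at most halves $\gamma$, so by Eq.~(\ref{eq:Lambda_bounds}) it changes $\Lambda$ by at most a constant factor.

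Algorithm~\ref{alg:select} has an integer parameter $n\geq1$ and processes no job. Let $q_j$ be the integral power of two with
\[
\gamma p_j/4<q_j\leq\gamma p_j/2 .
\]
The \emph{slots} of job $j$ are the intervals $[iq_j,(i+1)q_j)$, $i\in\mathbb Z$, that are contained in $D_j$. Since $|D_j|\geq2q_j$, there is at least one slot. The slots miss at most $2q_j$ of $D_j$, so they cover at least a third of it. The \emph{level} of $j$ is $\ell_j:=\lfloor\log_2(w_j/q_j)\rfloor$. We order the jobs by a fixed \emph{priority}: a higher level comes first, within a level a larger $q_j$ comes first, and the identifiers break the remaining ties. A job is \emph{pending} during one of its slots if it has not been selected at the end of an earlier slot.

\begin{algorithm}[ht]
\caption{Selection$(n)$}
\label{alg:select}
\begin{algorithmic}[1]
\STATE{at every time, the $n$ pending jobs of highest priority \emph{score} (all of them if there are fewer)}
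\FOR{each slot $Q$ of a job $j$ that is pending during $Q$, when $Q$ ends}
\IF{$j$ has scored during at least $|Q|/3$ time units of $Q$}
\STATE{select $j$ and let $a_j$ be the end of $Q$}
\ENDIF
\ENDFOR
\STATE{reject every job that is not selected by the end of its last slot}
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:select}
The selection $A$ of Algorithm~\ref{alg:select} is $(24n/\gamma)$-sparse and satisfies
\[
\OPT\leq\left(1+\frac{72m}{n}\right)w(A).
\]
\end{lemma}

\begin{proof}
For $j\in A$, let $g_j$ be $1/n$ at the times at which $j$ scores in the slot that ends at $a_j$, and $0$ elsewhere. Conditions~(a) and~(c) hold. Condition~(b) follows from $\int g_j\geq q_j/(3n)\geq\gamma p_j/(12n)$ and $1+\eps\leq2$.

Let $Y_\ell(t)$ be the number of jobs of level at least $\ell$ that are pending at time $t$, and let
\[
X_\ell:=\int\min\{n,Y_\ell(t)\}\,dt,\qquad X:=\sum_{\ell\in\mathbb Z}2^\ell X_\ell .
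\]
The sum is finite, because $X_\ell$ is bounded and vanishes for large $\ell$. We compare both $w(A)$ and $\OPT$ with $X$.

\smallskip\noindent\emph{The selected weight.}
Fix a level $\ell$, and let $A_\ell$ be the set of selected jobs of this level. The jobs of level $\ell$ score for $X_\ell-X_{\ell+1}$ time units in total. A \emph{trial} is a pair $(j,Q)$ of a job $j$ of level $\ell$ and a slot $Q$ during which it is pending. It \emph{succeeds} if $j$ is selected at the end of $Q$, and it \emph{fails} otherwise. The score of a successful trial is at most $q_j\leq2^{-\ell}w_j$.

A job of level $\ell$ that precedes $j$ has slots of length at least $q_j$. As slots are dyadic intervals, such a job is pending either throughout $Q$ or at no time of $Q$. Hence $j$ has the same position $i$ among the pending jobs of level $\ell$ throughout $Q$. We call $i$ the \emph{rank} of the trial. Trials of equal rank have disjoint slots, and trials of rank $i>n$ never score. For $i\leq n$, a trial of rank $i$ scores exactly outside of the set
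\[
B_i:=\{t:Y_{\ell+1}(t)\geq n-i+1\}.
\]
If it fails, then its score is below $|Q|/3$ and hence below $|Q\cap B_i|/2$. The total score of all failed trials is therefore at most $\frac12\sum_{i=1}^n|B_i|=\frac12X_{\ell+1}$. We obtain
\[
X_\ell\leq\tfrac32X_{\ell+1}+2^{-\ell}w(A_\ell).
\]
Multiplying by $2^\ell$ and summing over $\ell$ gives $X\leq\frac34X+w(A)$, that is,
\begin{equation}
\label{eq:X}
X\leq4w(A).
\end{equation}

\smallskip\noindent\emph{The optimal weight.}
Let $O_\ell$ contain the jobs of level $\ell$ that are completed by an optimal schedule but are not in $A$. Let $E_\ell:=\{t:Y_\ell(t)\geq n\}$, so that $|E_\ell|\leq X_\ell/n$. A job $j\in O_\ell$ fails in each of its slots, and it scores whenever it is pending at a time outside of $E_\ell$. Thus $E_\ell$ covers at least two thirds of each slot of $j$. With Eq.~(\ref{eq:D}) and $\eta\geq\gamma/2$, we get
\[
|E_\ell\cap[r_j,d_j)|\geq\frac23\cdot\frac{|D_j|}{3}\geq\frac\gamma9\,(d_j-r_j).
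\]
By Lemma~\ref{lem:cover}, the union of the intervals $[r_j,d_j)$ with $j\in O_\ell$ has measure at most $18|E_\ell|/\gamma$. The optimal schedule processes $O_\ell$ within this union on $m$ machines. Since $w_j<2^{\ell+1}q_j\leq2^\ell\gamma p_j$, it follows that
\[
w(O_\ell)\leq2^\ell\gamma\sum_{j\in O_\ell}p_j\leq18m\cdot2^\ell|E_\ell|\leq\frac{18m}{n}\cdot2^\ell X_\ell .
\]
Therefore $\OPT\leq w(A)+18mX/n$, and Eq.~(\ref{eq:X}) completes the proof.
\end{proof}

Algorithm~\ref{alg:allocate} assigns each selected job $j$ at time $a_j$ to one of $M$ machines. Jobs with equal selection times are handled in the order of their identifiers. We set
\[
\theta:=\delta/3,\qquad h_0:=\left\lceil\log_2(288/\delta^2)\right\rceil,
\]
and call $H_j:=[a_j,a_j+\theta p_j)$ the \emph{head} of $j$. The algorithm looks only at earlier jobs whose windows contain the head of the new job. It picks the machine on which the smallest such job is as large as possible.

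\begin{algorithm}[ht]
\caption{Allocation$(M)$}
\label{alg:allocate}
\begin{algorithmic}[1]
\FOR{each newly selected job $j$}
\STATE{$R_j=\{\text{previously assigned jobs }k\text{ with }H_j\subseteq W_k\}$}
\STATE{for each machine $i$, let $\pi_i=\min\{p_k: k\in R_j\text{ is assigned to }i\}$, where $\min\emptyset=\infty$}
\STATE{assign $j$ to a machine $i$ with maximum $\pi_i$}
\ENDFOR
\STATE{at every time $t$, each machine runs a job with the smallest $p_k$ among its unfinished jobs $k$ with $t\in W_k$}
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:allocate}
If the selection is $K$-sparse and $M\geq h_0K$, then Algorithm~\ref{alg:allocate} completes every selected job within its window.
\end{lemma}

\begin{proof}
Let $B(p):=\{t:N_p(t)\geq M\}$. This set grows with $p$. Lemma~\ref{lem:overlap} and Eq.~(\ref{eq:stirling}) show that every selected job $j$ satisfies
\begin{equation}
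\label{eq:crowded}
|W_j\cap B(p_j)|\leq8\cdot2^{-h_0}p_j\leq\theta^2p_j/4 .
\end{equation}
Suppose that a job $u$ is assigned to the machine of a job $v\in R_u$. By Line~4, each of the $M$ machines then holds a job of $R_u$ with processing time at most $p_v$. The windows of these jobs contain $H_u$. Hence
\begin{equation}
\label{eq:head}
v\in R_u\text{ and }u,v\text{ share a machine}\quad\Longrightarrow\quad H_u\subseteq B(p_v).
\end{equation}

Fix a selected job $j$. It can only be delayed by another job $k$ on its machine with $p_k\leq p_j$, and only during $W_k\cap W_j$. We distinguish three kinds of such jobs.
\begin{enumerate}
\item Job $k$ is assigned before $j$. If $k\in R_j$, then Eq.~(\ref{eq:head}) gives $H_j\subseteq B(p_k)\subseteq B(p_j)$. This contradicts Eq.~(\ref{eq:crowded}), because $|H_j|=\theta p_j$. So $k\notin R_j$. Since $a_k\leq a_j$, the window $W_k$ ends before $H_j$ ends, and $W_k\cap W_j\subseteq H_j$.
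\item Job $k$ is assigned after $j$, and $j\notin R_k$. Since $a_k\geq a_j$, the head $H_k$ ends after $W_j$ ends. As $|H_k|\leq\theta p_j$, the set $W_k\cap W_j$ lies in the last $\theta p_j$ time units of $W_j$.
\item Job $k$ is assigned after $j$, and $j\in R_k$. Then Eq.~(\ref{eq:head}) gives $H_k\subseteq W_j\cap B(p_j)$. The set $W_j\cap B(p_j)$ thus covers at least a $\theta/2$ fraction of $W_k$. By Lemma~\ref{lem:cover} and Eq.~(\ref{eq:crowded}), the union of the windows of all jobs of this kind has measure at most $(4/\theta)\cdot\theta^2p_j/4=\theta p_j$.
\end{enumerate}
Altogether, job $j$ is delayed for at most $3\theta p_j=\delta p_j$ time units of its window. The window has length $(1+\delta)p_j$, so $j$ completes.
\end{proof}

We now combine the two algorithms. Let
\[
\mu:=\lceil24h_0/\gamma\rceil .
\]
Since $\delta\geq\eps/2$, Eq.~(\ref{eq:Lambda_bounds}) gives $\mu=O(\Lambda)$. By Lemmas~\ref{lem:select} and~\ref{lem:allocate}, Allocation$(n\mu)$ completes all jobs chosen by Selection$(n)$.

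\begin{theorem}
\label{thm:rand}
For all $m\geq1$ and $0\leq\delta<\eps\leq1$, weighted throughput with commitment admits a randomized online algorithm without migration that has competitive ratio at most $73\mu=O(\Lambda)$.
\end{theorem}

\begin{proof}
We simulate Selection$(m)$ and Allocation$(m\mu)$. The simulated machines are split into $\mu$ groups of size $m$, and before the first job arrives we draw one group uniformly at random. A selected job $j$ is accepted at time $a_j\in D_j$ if it is assigned to this group, and it is rejected at that time otherwise. The real machines copy the schedule of the group, so all accepted jobs meet their deadlines. The simulation does not depend on the random choice. Hence each selected job is accepted with probability exactly $1/\mu$. By Lemma~\ref{lem:select}, the expected accepted weight is $w(A)/\mu\geq\OPT/(73\mu)$.
\end{proof}

\begin{theorem}
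\label{thm:det}
For $m\geq\mu$, weighted throughput with commitment admits a deterministic online algorithm without migration that has competitive ratio at most $1+144\mu=O(\Lambda)$.
\end{theorem}

\begin{proof}
We run Selection$(n)$ with $n=\lfloor m/\mu\rfloor$, accept all selected jobs, and schedule them by Allocation$(n\mu)$ on the real machines. The claim follows from Lemma~\ref{lem:select} and $m/n\leq2\mu$.
\end{proof}

\subsection*{Truthfulness}

We use the strategic model of Azar et al.~\cite{AKLMNY15}. The owner of a job with parameters $(r,d,p,w)$ may report any $(r',d',p',w')$ that satisfies the slack condition and has $r'\geq r$, $d'\leq d$, and $p'\geq p$. If the job is accepted, the owner gains $w$ and pays a price, which must be announced within the reported decision interval. A mechanism is \emph{truthful} if the true report maximizes gain minus price for all reports of the other owners. It is \emph{truthful in expectation} if this holds for the expected value.

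\begin{theorem}
\label{thm:truthful}
There are prices that make the algorithm of Theorem~\ref{thm:det} truthful and the algorithm of Theorem~\ref{thm:rand} truthful in expectation. Rejected jobs pay nothing, and no price exceeds the reported weight.
\end{theorem}

\begin{proof}
Fix a job $j$ and the reports of all other jobs. For a priority $\omega$, consider the run of Algorithm~\ref{alg:select} without $j$. Let $F_\omega$ be the set of times at which fewer than $n$ jobs of priority higher than $\omega$ are pending in this run. The set $F_\omega$ grows with $\omega$. No job influences the score or the selection of a job of higher priority. Therefore, if the report of $j$ has priority $\omega$, then $j$ is selected if and only if one of its slots $Q$ satisfies $|Q\cap F_\omega|\geq|Q|/3$.

We claim that the selection is monotone. Assume that $j$ is selected in slot $Q'$ under the report $(r',d',p',w')$, and let $r\leq r'$, $d\geq d'$, $p\leq p'$, and $w\geq w'$. Primes mark the quantities of the first report. We have $D\supseteq D'$ and $q\leq q'$. If $q=q'$, then $\ell\geq\ell'$. If $q<q'$, then $q\leq q'/2$ and $\ell>\ell'$. In both cases the priority does not decrease, so $F_\omega\supseteq F_{\omega'}$. The slot $Q'$ is a disjoint union of slots of the report $(r,d,p,w)$. By averaging, one of them satisfies $|Q\cap F_\omega|\geq|Q|/3$. This proves the claim.

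Prices are now obtained in the usual way~\cite{HKMP05}. Let $c(r,d,p)$ be the infimum of the weights with which $j$ is selected, and charge an accepted job this value for its report. The price depends only on the sets $F_\omega$ within the reported decision interval, so it is known by the end of this interval. A selected job is accepted with a probability $\alpha\in\{1,1/\mu\}$ that does not depend on the reports. By monotonicity, the true report yields the expected utility $\alpha\max\{w-c(r,d,p),0\}$. Any other admissible report yields either $0$ or $\alpha(w-c(r',d',p'))$, and monotonicity gives $c(r',d',p')\geq c(r,d,p)$.
\end{proof}

\subsection*{Lower Bounds}

The adversary submits batches of jobs with a common deadline and no more slack than required. Each batch arrives just after the decision on the previous batch is due, and it outweighs all previous batches. A competitive algorithm must therefore accept a share of every batch. We bound these shares by the work that is forced into the last time unit before the deadline.

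\begin{theorem}
\label{thm:lower}
Let $m\geq1$ and $0\leq\delta<\eps\leq1$, and allow migration. Every randomized online algorithm has competitive ratio at least $\Lambda$. If $m<\Lambda$, then no deterministic online algorithm has a bounded competitive ratio.
\end{theorem}

\begin{proof}
Let $\sigma:=\eps/(1+\eps)$ and $f(u):=\max\{0,\min\{u,1\}-\sigma u\}$ for $u>0$. Then
\[
\int_0^\infty f(u)\,\frac{du}{u}=(1-\sigma)+\left(\ln\frac1\sigma-(1-\sigma)\right)=\ln\frac{1+\eps}{\eps}.
\]
Fix any $c<\Lambda$. By Eq.~(\ref{eq:Lambda}), there is a positive $\lambda<\frac{1+\delta}{1+\eps}$ with $\ln\frac{1+\eps}{\eps}>c\ln\frac1\lambda$. Since
\[
\int_\lambda^1\ \sum_{k\in\mathbb Z}f(y\lambda^k)\,\frac{dy}{y}=\int_0^\infty f(u)\,\frac{du}{u}>c\int_\lambda^1\frac{dy}{y},
\]
some $y$ satisfies $\sum_{k}f(y\lambda^k)>c$. Keeping finitely many consecutive terms, we obtain $u_1>\dots>u_s$ with
\begin{equation}
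\label{eq:chain}
u_{k+1}=\lambda u_k\qquad\text{and}\qquad\sum_{k=1}^sf(u_k)>c .
\end{equation}

Let $T:=\max\{u_1,1\}$ and $Z>1$. Batch $k$ consists of $b\in\{1,m\}$ identical jobs with release date $T-u_k$, deadline $T$, processing time $u_k/(1+\eps)$, and weight $Z^k$. Instance $\mathcal J_k$ consists of batches $1,\dots,k$. The decision on batch $k$ is due at time $T-\frac{1+\delta}{1+\eps}u_k$, which is strictly before the release date $T-\lambda u_k$ of the next batch. Hence the number $x_k$ of jobs accepted from batch $k$ has the same distribution on $\mathcal J_k$ and on $\mathcal J_s$.

An accepted job of batch $k$ receives at most $\max\{u_k-1,0\}$ units of processing before time $T-1$. Its processing time is $u_k-\sigma u_k$, so it needs at least $f(u_k)$ units in $[T-1,T)$. On $\mathcal J_s$, every run of the algorithm thus satisfies
\begin{equation}
\label{eq:capacity}
\sum_{k=1}^sx_kf(u_k)\leq m .
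\end{equation}

Consider a randomized algorithm with ratio $\rho$, and let $b=m$. On $\mathcal J_k$, we have $\OPT\geq mZ^k$, while the expected weight of the algorithm is at most $Z^k\,\mathbb E[x_k]+mZ^k/(Z-1)$. Therefore $\mathbb E[x_k]\geq m\left(\frac1\rho-\frac1{Z-1}\right)$ for all $k$. Taking expectations in Eq.~(\ref{eq:capacity}) and letting $Z\to\infty$ gives $\rho\geq\sum_kf(u_k)>c$. As $c<\Lambda$ was arbitrary, $\rho\geq\Lambda$.

Now consider a deterministic algorithm on $m<\Lambda$ machines, and let $c=m$ and $b=1$. By Eqs.~(\ref{eq:chain}) and~(\ref{eq:capacity}), there is a $k$ with $x_k=0$. On $\mathcal J_k$, the algorithm obtains less than $Z^k/(Z-1)$, while $\OPT\geq Z^k$. Its ratio exceeds $Z-1$ for every $Z$.
\end{proof}

The proof uses only that the accepted jobs can be completed. It therefore remains valid if jobs may be processed before they are accepted. Theorems~\ref{thm:rand} and~\ref{thm:lower} show that the optimal randomized ratio is $\Theta(\Lambda)$, with constants that are independent of $m$, $\eps$, and $\delta$.

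\section{Online Scheduling on Unrelated Machines}
\label{sec:unrelated}

On unrelated machines, job $j$ has a processing time $p_{ij}\in(0,\infty]$ on machine $i$. We use the model of Eberle et al.~\cite{EMS23}. The slack condition holds for every finite $p_{ij}$, jobs do not migrate, and a job that runs on machine $i$ must be accepted by time $d_j-(1+\delta)p_{ij}$. Let $\OPT'$ be the optimal offline weight without migration. In place of Algorithm~\ref{alg:select}, we use the following result on scheduling without commitment. Its last assertion is part of the definition of the algorithm, which runs a job only while it can meet this bound.

\begin{theorem}[Eberle~\cite{Ebe24}]
\label{thm:eberle}
For unrelated machines and slack $\kappa\in(0,1]$, there is a deterministic online algorithm without commitment and without migration that completes jobs of total weight $\Omega(\kappa)\cdot\OPT'$. A job $j$ that it completes on machine $i$ is processed entirely within an interval of length $(1+\kappa/2)p_{ij}$.
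\end{theorem}

\begin{lemma}
\label{lem:probe}
For every $\kappa\in[\eps,1]$, a deterministic online algorithm selects jobs of total weight $\Omega(\kappa)\cdot\OPT'$ and names a machine for each job when selecting it. The jobs selected for a machine $i$, taken with the processing times $p_{ij}$, form a $K$-sparse selection with $K=(1+\eps)(1+\kappa)/\gamma$.
\end{lemma}

\begin{proof}
We replace each job $j$ by a \emph{probe} with weight $w_j$, release date $r_j$, deadline $r_j+\eta(d_j-r_j)$, and processing times $\gamma p_{ij}/(1+\kappa)$. By Eq.~(\ref{eq:D}), the probes have slack $\kappa$, and the deadline of the probe is at most $d_j-(1+\delta)p_{ij}$ for every finite $p_{ij}$. We simulate the algorithm of Theorem~\ref{thm:eberle} on the probes. If it completes the probe of $j$ on machine $i$, we select $j$ for machine $i$ and let $a_j$ be the completion time. Otherwise we reject $j$ at the deadline of its probe.

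Let $g_j$ be the indicator function of the times at which the probe of $j$ is processed. Condition~(a) holds since $(1+\kappa/2)\gamma p_{ij}/(1+\kappa)\leq\gamma p_{ij}$. Condition~(b) holds with equality. Condition~(c) holds because a machine processes one probe at a time.

It remains to show that the optimal weight for the probes is at least $\OPT'$. Let $S$ be a set of jobs that can be completed on machine $i$, and fix an interval $[x,y]$. If the probe of $j\in S$ has its release date and its deadline in $[x,y]$, then
\[
d_j-x\leq(r_j-x)+\frac{y-r_j}{\eta}\leq\frac{y-x}{\eta}.
\]
All such jobs are processed in $[x,x+(y-x)/\eta]$, so their processing times sum to at most $(y-x)/\eta$. Since $\gamma/(1+\kappa)\leq\eta$, the processing times of their probes sum to at most $y-x$. This condition for all intervals $[x,y]$ is sufficient for preemptive feasibility on one machine~\cite{Hor74}. Hence the probes of $S$ can be completed on machine $i$.
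\end{proof}

\begin{theorem}
\label{thm:unrelated}
For all $0\leq\delta<\eps\leq1$ and any number of unrelated machines, weighted throughput with commitment admits a randomized online algorithm with competitive ratio $O(\Lambda)$ against $\OPT'$.
\end{theorem}

\begin{proof}
As in Section~\ref{sec:nomigration}, we may assume $\delta\geq\eps/2$. We apply Lemma~\ref{lem:probe} with $\kappa=1$, so that $K\leq4/\gamma$ and $\mu\geq h_0K$. For each real machine, we simulate Allocation$(\mu)$ on the jobs selected for it. By Lemma~\ref{lem:allocate}, all of them complete in the simulation. Each real machine copies one of its $\mu$ simulated machines, drawn uniformly at the start, and accepts exactly the jobs assigned to that machine. The expected accepted weight is $\Omega(\OPT'/\mu)$.
\end{proof}

The optimal schedules in the proof of Theorem~\ref{thm:lower} use no migration, so this ratio is optimal up to a constant factor.

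\section{Online Scheduling with Migration}
\label{sec:migration}

We return to identical machines. Theorems~\ref{thm:det} and~\ref{thm:lower} determine the number of machines that a deterministic algorithm needs up to a constant factor. We now remove this factor for small slack. To this end, the probes use almost the whole waiting time, and migration lets us apply Lemma~\ref{lem:overlap} directly. We need one more known result.

\begin{theorem}[Kalyanasundaram and Pruhs~\cite{KaP01}]
\label{thm:kp}
Every job set that can be completed on $m$ identical machines with migration can be completed on $6m-5$ identical machines without migration.
\end{theorem}

\begin{theorem}
\label{thm:threshold}
For every $\zeta\in(0,1]$, there is an $\eps_0>0$ with the following property. For all $0\leq\delta<\eps\leq\eps_0$ and $m\geq(1+\zeta)\Lambda$, weighted throughput with commitment admits a deterministic online algorithm with competitive ratio $O(\Lambda/\zeta)$.
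\end{theorem}

\begin{proof}
By Theorem~\ref{thm:det}, we may assume $m<\mu$, so that $m=O(\Lambda)$. Let $\kappa:=\zeta/12$ and $\eps_0\leq\kappa$. The algorithm works with $\delta':=\max\{\delta,\kappa\eps\}$ in place of $\delta$. Then $\gamma':=\eps-\delta'\geq(1-\kappa)\gamma$. We apply Lemma~\ref{lem:probe} to a single simulated machine and accept every selected job. At every time $t$, we run the $m$ jobs with the smallest $p_k$ among the unfinished accepted jobs $k$ with $t\in W_k$, or all of them if there are fewer.

By Theorem~\ref{thm:kp}, a single machine can complete jobs of weight at least $\OPT/(6m)$. Hence the accepted weight is $\Omega(\kappa/m)\cdot\OPT$, which gives the claimed ratio.

It remains to show that all accepted jobs complete. The selection is $K$-sparse with
\[
K=\frac{(1+\eps)(1+\kappa)}{\gamma'}\leq\frac{(1+\kappa)^2}{(1-\kappa)\gamma}\leq\frac{1}{(1-3\kappa)\gamma}.
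\]
Eq.~(\ref{eq:Lambda_bounds}) gives $\Lambda\geq\frac1\gamma\ln\frac1\eps$. Therefore
\[
h:=\left\lfloor\frac mK\right\rfloor\geq(1+\zeta)(1-3\kappa)\ln\frac1\eps-1\geq\left(1+\frac\zeta2\right)\ln\frac1\eps-1 .
\]
For small $\eps_0$ we have $h\geq1$. The function $\sqrt x\,e^{-x}$ decreases for $x\geq1$, so Eq.~(\ref{eq:stirling}) yields
\[
\frac{4\,h!}{h^h}=O\left(\eps^{1+\zeta/2}\sqrt{\ln(1/\eps)}\right)
\]
with an absolute constant. If $\eps_0$ is small enough in terms of $\zeta$, this is at most $\kappa\eps\leq\delta'$. An unfinished job $j$ is delayed at a time $t\in W_j$ only if $N_{p_j}(t)\geq m\geq hK$. By Lemma~\ref{lem:overlap}, it is delayed for at most $\delta'p_j$ time units. Its window has length $(1+\delta')p_j$, so it completes.
\end{proof}

Together, Theorems~\ref{thm:lower} and~\ref{thm:threshold} show that the least number of machines on which a deterministic algorithm has a bounded competitive ratio is
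\[
(1+o(1))\cdot\frac{\ln(1/\eps)}{\eps-\delta}\qquad\text{as }\eps\to0,
\]
uniformly in $\delta$. We do not know whether this number of machines also suffices without migration or for truthful mechanisms; Theorems~\ref{thm:det} and~\ref{thm:truthful} lose a constant factor. The leading constant of the randomized competitive ratio also remains open.

\end{document}
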